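\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\bN}{\mathbf N}
\newcommand{\ad}{\mathrm{ad}\,}

\begin{document}
\title{General Covariance and an Action for All Closed String Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The world sheet renormalization group gives gauge invariant and covariant equations for the modes of the closed bosonic string. These equations have no known interacting action, and they are not known to reproduce the string amplitudes. String field theory has both properties, but its general covariance has been exhibited only at low orders. We show that a canonical field redefinition maps the classical action of closed string field theory, with all mass levels kept, to an action that is exactly generally covariant. Diffeomorphisms then act by Lie derivatives, every massive mode is an ordinary tensor, and no reference metric appears in the equations of motion. The result holds to all orders in the fields. It is exact in $\alpha'$, in the sense that all vertices are entire functions of the momenta and all sums over levels converge. The covariant action is unique up to covariant field redefinitions. The tachyon and the level $(2,\bar 2)$ fields are discussed as examples.
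\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Closed string theory contains gravity, so one expects its equations of motion to have a generally covariant form. This should be true of the whole tower of massive modes and not only of the low energy limit. The problem has been approached both through the world sheet renormalization group and through string field theory. The present situation is as follows.

\begin{enumerate}
\item
Sathiapalan \cite{S1,S2} used loop variables and the exact renormalization group to obtain gauge invariant quadratic equations for the closed string modes. In \cite{S2} these are covariant under coordinate transformations that also act on a reference metric, which has to be flat. The original massive fields do not transform as tensors. It is argued, but not proved, that the reference metric drops out of physical quantities. An action is given for the free level $(2,\bar2)$ tensor, and an interacting action is left as an open question.

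\item
The flatness condition was removed in \cite{S3} by coupling the curvature to Stueckelberg fields and identifying the reference metric with the physical one. This again gives equations of motion only. Their equivalence with string field theory is listed as open in the review \cite{S4}.

\item
Closed string field theory \cite{Z} has a gauge invariant action that gives the string amplitudes, and it is independent of the background for nearby conformal field theories \cite{SZ}. It has recently been rewritten in cubic form with auxiliary fields \cite{E}. However, it is built around a fixed background, and its gauge transformations are nonlinear and mix all the levels.

\item
Ghoshal and Sen \cite{GS} identified diffeomorphisms among these gauge transformations at the first nonlinear order, for the massless fields. See also \cite{Mi,HZ}. Mazel, Wang and Yin \cite{MWY} worked out the map to covariant massless fields at the leading orders in fields and derivatives. For higher orders they proposed an enlarged system with one string field for each point of space-time. Mamade and Zwiebach \cite{MZ} studied the gauge algebra in connection with the question of whether redefinitions can recover standard diffeomorphisms.

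\item
In ordinary field theory there are uniqueness results for the interactions of a massless spin two field \cite{Wald,BDGH}. They concern finitely many fields with local vertices, so they do not apply directly to the string.
\end{enumerate}

In this paper we prove that the required redefinition exists to all orders, for the full string field. This gives gauge invariant, generally covariant, interacting equations for all closed string modes. In contrast with \cite{S2,S3}, they come from an action and have the tree amplitudes of the string. In contrast with \cite{GS,MWY}, the massive modes are kept, the series in the fields is not truncated, and no derivative expansion is needed.

Our starting point is string field theory, and we do not claim that the loop variable equations are equivalent to ours. Our equations are not quadratic. The result is classical and, like string field theory itself, it is a formal power series in the fields.

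The method builds on local BRST cohomology \cite{BBH,BDGH}. There, ghosts are removed one degree at a time and the obstructions are tied to Killing vectors and global symmetries. Differentiation with respect to the diffeomorphism ghost is also a standard tool \cite{BDK}. What we add is a vanishing theorem that covers every set of string levels, a way of controlling the sum over levels, and an induction that needs no classification of vertices.

Section 2 collects the facts about string field theory that we use. Section 3 states the result and outlines the five steps of the proof, which occupy Sections 4--8. Section 9 has examples, and Section 10 has conclusions and open questions.

\section{Recapitulation}

\subsection{The String Field}

We consider 26 free bosons and the $bc$ ghosts, with $b_0^\pm=b_0\pm\bar b_0$, $L_0^\pm=L_0\pm\bar L_0$ and $c_0^\pm=\frac12(c_0\pm\bar c_0)$. The string field $\Psi$ takes values in the space $\cH$ of states annihilated by $b_0^-$ and $L_0^-$. At momentum $p$ this is a sum of finite dimensional spaces $\cH_N$, $N=0,1,2,\dots$, where $\cH_N$ is the level $(N,\bar N)$ with $\bar N=N$. On $\cH_N$ the BRST operator $Q$ is a matrix polynomial in $p$, and
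\be\label{L0}
\{Q,b_0^+\}=L_0^+=\tfrac{\alpha'}{2}p^2+2(N-1).
\ee
Thus $Q$ has no cohomology off shell. On shell, for $p\neq0$, the vanishing theorem \cite{FGZ} says that the cohomology occurs only at world sheet ghost numbers $G=2,3$. This also holds for complex $p\ne0$, since a complex Lorentz transformation makes any such on-shell momentum real.

A state of world sheet ghost number $G$ multiplies a space-time variable of ghost number $j=2-G$. The variables with $j\ge0$ are fields, including ghosts, and those with $j<0$ are their antifields. The pairing $\langle A|c_0^-|B\rangle$ defines the antibracket $(\cdot,\cdot)$. The fields are coefficients of monomials in the oscillators and obey no trace conditions. They can therefore be regarded as $GL(26)$ tensors, and the antifields as the dual densities.

The classical action of \cite{Z} is
\be
S=\sum_{n\ge2}S_n,\qquad S_2=\tfrac12\langle\Psi|c_0^-Q|\Psi\rangle,\qquad S_n=\tfrac1{n!}\{\Psi^n\},\qquad (S,S)=0 .
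\ee
Here $\{\cdots\}$ is a correlator integrated over a compact chain $\mathcal V_n$ of spheres with $n$ punctures and local coordinates. We choose vertices that are invariant under complex conjugation and have stubs, for instance the hyperbolic vertices \cite{CZ} with stubs added. We write $s_0=(S_2,\cdot)$, and call the number of legs of a functional its order. Signs that depend only on Grassmann parities are written $\pm$.

The action is invariant under translations and under $O(25,1)$. It is also invariant under world sheet parity $\Omega$, defined as minus the exchange of left and right movers. Indeed, the exchange reverses the sign of the basic ghost correlator, while complex conjugation multiplies the orientation of $\mathcal V_n$ by $(-1)^{n-3}$. The words even and odd will refer to $\Omega$.

\subsection{The Massless Level}

The states of $\cH_1$ have $0\le G\le5$. There is one state with $G=0$ and one with $G=5$, and both are odd. In particular,
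\be\label{noeven}
\hbox{there is no even massless variable with } j\le-3 .
\ee
The only even states with $G=1$ are
\be
\Lambda_\xi=\xi_\mu(X)\,\big(c\,\p X^\mu-\bar c\,\bar\p X^\mu\big).
\ee
We call $\xi$ the diffeomorphism ghost. Since the $G=0$ state is odd, $s_0\xi=0$.

The state $Q\Lambda_\xi$ is a combination of three terms (see eq.~(3.5) of \cite{MWY}):
\[
(\p_\mu\xi_\nu+\p_\nu\xi_\mu)\,c\bar c\,\p X^\mu\bar\p X^\nu,\qquad
\p\!\cdot\!\xi\,(c\p^2c-\bar c\bar\p^2\bar c),\qquad
\Box\xi_\mu\,c_0^+(c\p X^\mu-\bar c\bar\p X^\mu).
\]
All three vanish when $\xi$ is a Killing vector of the flat metric $\eta$. The first defines the graviton, which we normalize by $s_0h_{\mu\nu}=\p_\mu\xi_\nu+\p_\nu\xi_\mu$. Then
\[
\p\!\cdot\!\xi=\tfrac12s_0h^\mu{}_\mu,\qquad \Box\xi_\mu=s_0\big(\p^\nu h_{\mu\nu}-\tfrac12\p_\mu h^\nu{}_\nu\big).
\]
We shift the other two fields by multiples of these expressions in $h$, so that their variations no longer contain $\xi$. This linear canonical transformation is understood from now on. We then have
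\be\label{split}
s_0=\gamma_0+\delta .
\ee
Here $\gamma_0h_{\mu\nu}=\p_\mu\xi_\nu+\p_\nu\xi_\mu$, $\gamma_0$ annihilates all other variables, and $\delta$ does not involve $\xi$. All variables other than $h$ and $\xi$, including every antifield, will be called non-metric.

\subsection{Admissible Functionals}

A translation invariant functional of order $n$ is given by a kernel. This is a graded symmetric multilinear form $F(p_1,\dots,p_n)$ on $\cH$, defined on $\sum p_i=0$. Its restriction to the levels $\bN=(N_1,\dots,N_n)$ is the block $F_\bN$. The operator $s_0$ acts on each block separately, by a polynomial matrix.

We complexify the momenta and use a Euclidean basis. We give $\cH_N$ the positive norm in which the oscillator basis is orthonormal. The compact group $O(26)$ then acts unitarily. The operator $b_0^+$, the pairing and its inverse are bounded uniformly in $N$. The norm of a block is its norm as a multilinear form.

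We call $F$ \emph{admissible} if its blocks are entire and satisfy the following bound. For every compact set of momenta, every leg $i$ and every $r$, there are constants $C,r'$ such that
\be\label{adm}
\|F_\bN(p)\|\le C\,(1+N_i)^{-r}\prod_{l\neq i}(1+N_l)^{r'} .
\ee
Let $\cF_n^j$ be the space of even admissible functionals of order $n$ and ghost number $j$. We do not require them to be Lorentz invariant. The following three properties will be used.

\begin{enumerate}
\item
\emph{The antibracket of admissible functionals converges and is admissible.} Suppose the leg $i$ belongs to the first factor, and let $M$ be the contracted level. Then \eqref{adm} bounds the first factor with a power $(1+M)^{r'}$. Apply \eqref{adm} to the contracted leg of the second factor, with exponent $r'+2$. The sum over $M$ converges locally uniformly and obeys \eqref{adm}.

\item
\emph{$S_2$ is admissible.} So is any entire kernel in which two legs have equal levels, the others have fixed levels, and the norm grows locally uniformly like a power of the level.

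\item
\emph{$S_n$ is admissible for $n\ge3$.} This is the usual effect of stubs. With stubs of length $\ell$, the surface state is obtained by applying $e^{-\ell L_0^+}$ to each leg of the state of a surface whose coordinate discs are still disjoint. The matter part of the latter is the exponential of a quadratic form in oscillators and momenta.

Its Neumann matrix has norm at most one. This is Grunsky's area inequality: a meromorphic function with prescribed poles at the punctures has non-negative Dirichlet integral outside the discs. Half of the stub makes this matrix Hilbert--Schmidt with norm less than one. It also makes the coefficients of the linear terms, of the ghost bilinear and of the antighost insertions decay exponentially.

The resulting state has finite norm, uniformly on $\mathcal V_n$ and locally uniformly in $p$. The other half of the stub then bounds the blocks by $Ce^{-\ell\sum N_i}$.
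\end{enumerate}

We also meet functionals that are polynomial in $x$. For these, $\delta(\sum p_i)$ is replaced by a finite sum of its derivatives, with entire coefficients. We work over the complex numbers. All the equations that we solve are linear, so the reality condition on the string field can be imposed by taking real parts.

\subsection{Diffeomorphisms}

Set $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$. Let $\cD$ be the functional, linear in antifields, that generates the standard BRST transformation of diffeomorphisms:
\be
(\cD,g_{\mu\nu})=\cL_\xi g_{\mu\nu},\qquad(\cD,\Phi)=\cL_\xi\Phi,\qquad(\cD,\xi^\mu)=\xi^\nu\p_\nu\xi^\mu .
\ee
Here $\Phi$ is any other field, of any level, regarded as a tensor. We have $(\cD,\cD)=0$. Also $\cD=\cD_2+\cD_3$ has only a quadratic and a cubic part, and both are admissible by property 2. We write
\be
S=\cD+W .
\ee
By Section 2.2, $W_2$ contains neither $\xi$ nor its antifield.

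For a vector field $v$, let $\iota_v$ be the anticommuting derivation that replaces one $\xi$ by $v$. It is a derivation of the antibracket. The functional
\be
P_v=\iota_v\cD
\ee
generates the infinitesimal diffeomorphism $v$ on all fields and antifields. The letter $K$ always denotes a Killing vector of $\eta$. In that case $P_K$ is a Poincar\'e generator, and \eqref{split} gives
\be
\iota_Ks_0+s_0\iota_K=0 .
\ee

\section{Outline}

The normalization of $\xi$ is fixed in Section 4. Write $\ad U=(U,\cdot)$.

\begin{theorem}
There are Lorentz invariant $U_n\in\cF_n^{-1}$, $n\ge3$, such that the canonical transformation $\cdots e^{\ad U_4}e^{\ad U_3}$ maps the closed string field action to $\cD+W$, where $W$ is admissible at each order and has the following properties.
\begin{enumerate}
\item[(a)] $W$ does not contain $\xi$, and $(P_v,W)=0$ for every vector field $v$.
\item[(b)] Consider the functional derivative of $W$ with respect to any variable. Take the part with a given number of derivatives and a given list of non-metric variables. Up to a power of $\sqrt{-g}$, it is a finite sum of products of these variables, the Riemann tensor and their covariant derivatives, contracted with $g_{\mu\nu}$. It does not contain $\eta_{\mu\nu}$.
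\item[(c)] Any two actions with property (a) that are obtained in this way are related by $e^{\ad U}$, where $U$ does not contain $\xi$ and $(P_v,U)=0$ for every $v$.
\end{enumerate}
\end{theorem}

The antifield independent part of $W$ is the classical action. It is a functional of $g_{\mu\nu}$ and of the tensor fields of all levels, and by (a) it is invariant under diffeomorphisms. The rest of $W$ encodes the other gauge symmetries, namely those of the two-form and of the massive modes. By (b) they are also covariant.

The transformation is an isomorphism of cyclic $L_\infty$ algebras and is the identity at the linear level. It therefore preserves the spectrum, the perturbative solutions modulo gauge transformations, and the tree amplitudes (compare \cite{Ka}).

The proof has five steps.

\begin{enumerate}
\item {\bf Step 1: The cubic vertex.} When $\xi$ is a Killing vector, the cubic vertex generates the corresponding Poincar\'e transformation, up to an $s_0$-exact term. This is the only interaction that has to be computed.

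\item {\bf Step 2: A vanishing theorem.} The obstructions at higher orders would be nonlinear global symmetries of the free string, or classes of still lower ghost number. We show by counting dimensions in momentum space that there are none.

\item {\bf Step 3: The sum over levels.} Step 2 treats one block at a time. We show that the blocks can be assembled so that \eqref{adm} holds.

\item {\bf Step 4: Removing the ghost.} Using Steps 2 and 3, we remove $\xi$ from a functional by adding $s_0$-exact terms.

\item {\bf Step 5: The covariant action.} We apply Step 4 to $W$ order by order. Once $\xi$ is gone, the master equation states that $W$ is diffeomorphism invariant.
\end{enumerate}

\section{Step 1: The Cubic Vertex}

\begin{lemma}\label{cubic}
The fields $h$ and $\xi$ can be normalized so that, for every Killing vector $K$ and in every block,
\be
\iota_KS_3=P_K+s_0Y_K ,
\ee
where $Y_K$ is even and polynomial in $x$.
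\end{lemma}

\begin{proof}
The cubic vertex is a correlator on the three-punctured sphere with a certain choice of local coordinates. The space of such choices is connected. Join the given choice by a path to the one with punctures at $0,\infty,1$ and coordinates $z$, $1/z$, $z-1$. The BRST identity for surface states \cite{Z}, integrated along this path, gives
\be\label{path}
\{A,B,C\}-\langle A|C(1)|B\rangle=Y(QA,B,C)\pm Y(A,QB,C)\pm Y(A,B,QC).
\ee
Here $Y$ is the integral along the path of the correlator with one antighost insertion. At fixed levels a correlator is a polynomial times a Gaussian in the momenta, so each block of $Y$ is entire. It does not matter that the discs may overlap along the path, since no sum over levels is taken.

Put $C=\Lambda_K$. For a rotation this is defined by differentiating with respect to the momentum at zero. Since $Q\Lambda_K=0$, the right hand side of \eqref{path} is $s_0$-exact.

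It remains to compute $\langle A|\Lambda_K(1)|B\rangle$. Write $\Lambda_K=cJ-\bar c\bar J$, where $J=K_\mu(X)\p X^\mu$ and $\bar J=K_\mu(X)\bar\p X^\mu$. There is no self-contraction, because $\p\cdot K=0$. We have $B=b_0^-c_0^-B$, $\langle A|b_0^-=0$ and $\{b_0^-,\Lambda_K(z)\}=zJ+\bar z\bar J$. Therefore
\be
\langle A|\Lambda_K(1)|B\rangle=\pm\langle A|(J+\bar J)(1)\,c_0^-|B\rangle .
\ee
Both states are annihilated by $L_0^-$, so we may average $zJ+\bar z\bar J$ over the unit circle. With $z=e^{\tau+i\theta}$ the average is
\be
\int_0^{2\pi}\frac{d\theta}{2\pi}\,K_\mu(X)\,\p_\tau X^\mu .
\ee
Up to a nonzero constant that does not depend on $K$, this is the world sheet Noether charge of the isometry $K$. It acts on the component fields as $\cL_K$. Thus $\langle A|\Lambda_K(1)|B\rangle$ is a multiple of $\langle A|c_0^-\cL_K|B\rangle$, which is the kernel of $P_K$.

Taking the graded symmetric, even part, we obtain $\iota_KS_3=\zeta P_K+s_0Y_K$ with $\zeta\ne0$. Now rescale $h$ and $\xi$ by a common factor, and their antifields by its inverse. This preserves \eqref{split} and $P_K$, and allows us to set $\zeta=1$.
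\end{proof}

\section{Step 2: A Vanishing Theorem}

We need two standard results.
\begin{itemize}
\item \emph{The acyclicity lemma} \cite{PS}. Let $0\to L_t\to\cdots\to L_0$ be a complex of finitely generated free modules over a Noetherian local ring of depth at least $t$. If $H_i$ has finite length for all $i\geq1$, then $H_i=0$ for all $i\ge1$.
\item \emph{Flatness.} A sequence of polynomial matrices that is exact on polynomial vectors is also exact on vectors of entire functions. This follows from the local statement and Cartan's theorem B (\cite{Ho}, Chapter 7).
\end{itemize}

\begin{lemma}\label{vanish}
Let $j<0$ and $n-j\ge4$. In every block, an even, $s_0$-closed, entire kernel of order $n$ and ghost number $j$ is $s_0$ of an even entire kernel.
\end{lemma}

\begin{proof}
For $n=1$ the momentum is zero and $j\le-3$. The levels $N\ne1$ have no cohomology by \eqref{L0}, and the level $N=1$ is covered by \eqref{noeven}.

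Let $n\ge2$. We may ignore permutation symmetry and $\Omega$, and restore them at the end by averaging. By flatness we may take the kernels to be polynomial. A block is then a finite complex of free modules over the ring $R$ of polynomials on
\[
X=\Big\{\sum p_i=0\Big\}\cong\mathbb C^{26(n-1)} .
\]
Let $Z_j\subset X$ be the algebraic set of points at which the complex, evaluated at that point, has cohomology in degree $j$.

At a point of $X$ the cohomology is the tensor product of the cohomologies of the legs. It vanishes unless every leg is on shell. Call an on-shell leg soft if its momentum is zero, and hard otherwise. A hard leg contributes in degrees $0$ and $-1$ only. A soft leg is massless and contributes in degrees $\ge-3$. With $m$ hard legs and $r=n-m$ soft legs, cohomology therefore occurs only for
\be
-j\le m+3r .
\ee

We compare this with the codimension in $X$ of the set of such points.
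\begin{itemize}
\item For $m=0$ the codimension is $26(n-1)$, which is at least $3n$.
\item The case $m=1$ is excluded by momentum conservation.
\item For $m=2$ the codimension is at least $26r+1$. This is at least $2+3r$ unless $r=0$.
\item For $m\ge3$ the codimension is at least $26r+m$. The first $m-1$ mass shell conditions define a product of irreducible quadrics. The last condition does not hold identically on it. To see this, fix $p_2,\dots,p_{m-1}$ with sum $P\ne0$. Then $(p_1+P)^2$ is a constant plus $2p_1\cdot P$, which is not constant on a quadric.
\end{itemize}
For $j<0$ it follows that
\be\label{codim}
\mathrm{codim}\,Z_j\ge-j\quad(n\ge3),\qquad\quad \mathrm{codim}\,Z_j\ge-j-1\quad(n=2).
\ee

Let $n\ge3$, and suppose that the complex of $R$-modules has cohomology in some negative degree. Choose a minimal prime $\mathfrak p$ in the support of $\bigoplus_{j<0}H^j$. Over the local ring $R_{\mathfrak p}$, these cohomology groups have finite length and are not all zero.

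Cancel the invertible matrix entries of the differential over $R_{\mathfrak p}$. This leaves a complex with the same cohomology, whose ranks are the dimensions of the cohomology at a generic point of the variety of $\mathfrak p$. Let $-t$ be its lowest degree. That variety then lies in $Z_{-t}$. By \eqref{codim}, the regular local ring $R_{\mathfrak p}$ has depth at least $t$. The acyclicity lemma now says that the cohomology vanishes in negative degrees, which is a contradiction.

For $n=2$ the same argument, with degrees shifted by one, gives $H^j=0$ for $j\le-2$.
\end{proof}

The primitive in Lemma \ref{cubic} may depend on $x$. The next lemma deals with this.

\begin{lemma}\label{nox}
Let $j<0$ and $n-j\ge3$. Suppose that a translation invariant block of order $n$ and ghost number $j$ equals $s_0Y$, where $Y$ is even and polynomial in $x$. Then $Y$ can be chosen translation invariant.
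\end{lemma}

\begin{proof}
Let $d>0$ be the highest number of derivatives on $\delta(\sum p_i)$ in $Y$. The operator $s_0$ does not raise this number. It acts on the coefficients of the terms with $d$ derivatives as it does on translation invariant kernels. These coefficients are therefore closed, and they have ghost number $j-1$. By Lemma \ref{vanish} they are exact. Subtracting the corresponding exact term from $Y$ lowers $d$ without changing $s_0Y$. We repeat this until $d=0$.
\end{proof}

\section{Step 3: The Sum over Levels}

Lemma \ref{vanish} gives no bound on the primitive. A bound can be arranged because a heavy leg is far off shell on a large ball of momenta. The argument is of Mittag-Leffler type.

\begin{lemma}\label{levels}
If every block of $F\in\cF_n^j$ is $s_0$ of an entire translation invariant kernel, then $F=s_0U$ with $U\in\cF_n^{j-1}$.
\end{lemma}

\begin{proof}
Let $F_\bN=s_0U'_\bN$, and let $N=\max N_i$. For $N\le1$ put $U_\bN=U'_\bN$.

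For $N\ge2$ consider the convex domain $B_N$ on which $|p_i|^2<N/\alpha'$ for all $i$. On a leg of level $N$, \eqref{L0} gives $|L_0^+|\ge\frac32N-2\ge1$ throughout $B_N$. Let $\kappa$ be $b_0^+/L_0^+$ acting on this leg, with the sign chosen so that $s_0\kappa+\kappa s_0=1$. It is holomorphic on $B_N$, with a bound independent of $N$. On $B_N$ we have
\be
U'_\bN=\kappa F_\bN+s_0V,\qquad V=\kappa U'_\bN .
\ee
The Taylor series of $V$ converges uniformly on $\frac12B_N$. Choose a Taylor polynomial $V'$ so that $\|s_0(V-V')\|\le e^{-\sum N_i}$ there, and set
\be
U_\bN=U'_\bN-s_0V' .
\ee
This kernel is entire and satisfies $s_0U_\bN=F_\bN$. On $\frac12B_N$ it obeys
\be
\|U_\bN\|\le C\|F_\bN\|+e^{-\sum N_i}.
\ee
A given compact set lies in $\frac12B_N$ for all but finitely many blocks. Hence $U$ satisfies \eqref{adm}. Finally we take its graded symmetric, even part.
\end{proof}

\section{Step 4: Removing the Ghost}

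\subsection{Terms that Vanish on Killing Vectors}

Every derivative of $\xi$ other than $\xi_\mu$ and $\p_{[\mu}\xi_{\nu]}$ is the variation of an expression in $h$. We need this fact for entire kernels.

\begin{lemma}\label{gamma}
Let $F\in\cF_n^j$, $j\le0$, be homogeneous of degree $k\ge1$ in $\xi$. Suppose that $\gamma_0F=0$, and that $\iota_{K_1}\cdots\iota_{K_k}F=0$ for all Killing vectors $K_1,\dots,K_k$. Then $F=\gamma_0U$, where $U\in\cF_n^{j-1}$ has degree $k-1$ in $\xi$.
\end{lemma}

\begin{proof}
Since $j\le0$ and $k\geq1$, every term contains an antifield. Consider the part of the kernel in which the legs $1,\dots,m$ are $h$ or $\xi$ and the other legs are non-metric. This decomposition is preserved by $\gamma_0$. Eliminate the momentum of one non-metric leg by momentum conservation. The momenta $q_1,\dots,q_m$ are then independent variables.

On one such leg, $\gamma_0$ sends the coefficient $f^{\mu\nu}(q)$ of $h_{\mu\nu}$ to the coefficient $2iq_\mu f^{\mu\nu}(q)$ of $\xi_\nu$. For a coefficient $f^\nu(q)$ of $\xi_\nu$, Taylor's formula reads
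\[
f^\nu(q)=f^\nu(0)+q_\mu f^{\nu,\mu}+q_\mu q_\rho\,r^{\nu|\mu\rho}(q),\qquad
r^{\nu|\mu\rho}(q)=\int_0^1dt\,(1-t)\,(\p^\mu\p^\rho f^\nu)(tq).
\]
In analogy with the Christoffel symbol, define
\be
2i(\sigma f)^{\mu\nu}=\tfrac12(f^{\nu,\mu}+f^{\mu,\nu})+q_\rho\big(r^{\nu|\mu\rho}+r^{\mu|\nu\rho}-r^{\rho|\mu\nu}\big),
\ee
and let $\sigma$ vanish on coefficients of $h$. The last two terms cancel on contraction with $q_\mu$. Hence $\pi=1-\gamma_0\sigma-\sigma\gamma_0$ acts on a $\xi$ leg as
\be
(\pi f)^\nu=f^\nu(0)+\tfrac12q_\mu(f^{\nu,\mu}-f^{\mu,\nu}).
\ee
This keeps only the coefficients of $\xi_\nu$ and $\p_{[\mu}\xi_{\nu]}$.

The operator $\pi$ commutes with $\gamma_0$, so on the $m$ legs
\be
1-\pi_1\cdots\pi_m=\gamma_0\Sigma+\Sigma\gamma_0,\qquad \Sigma=\sum_{l=1}^m\pi_1\cdots\pi_{l-1}\sigma_l .
\ee
Now $\iota_{K_1}\cdots\iota_{K_k}F$ vanishes for an arbitrary test function on the eliminated leg. The density multiplying that test function therefore vanishes at each point. At a point, the values of $K_\nu$ and $\p_{[\mu}K_{\nu]}$ are arbitrary. It follows that $\pi_1\cdots\pi_mF=0$, and so $F=\gamma_0\Sigma F$.

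The operator $\Sigma$ preserves entire functions and does not depend on the levels. By Cauchy's estimates it preserves \eqref{adm}. Symmetrizing $\Sigma F$ gives $U$.
\end{proof}

\subsection{The General Case}

\begin{lemma}\label{remove}
Let $F\in\cF_n^j$ with $j\le0$. Suppose that $s_0F$ is at most linear in $\xi$, and that $\iota_Ks_0F=0$ for every Killing vector $K$. Suppose also that one of the following holds:
\begin{enumerate}
\item[(i)] $n-j\ge4$;
\item[(ii)] $n=3$, $j=0$, and every block of every $\iota_KF$ is $s_0$ of an even functional that is polynomial in $x$.
\end{enumerate}
Then there is $U\in\cF_n^{j-1}$ such that $F-s_0U$ does not contain $\xi$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ the functional cannot contain $\xi$, since $j\le0$. The hypotheses are unchanged when an $s_0$-exact term is subtracted from $F$.

Let $k\ge1$ be the highest degree in $\xi$ that occurs in $F$, and let $F^{(k)}$ be the part of that degree. It is enough to show that $k$ can be lowered. Since $s_0F$ has no part of degree $k+1$, we have $\gamma_0F^{(k)}=0$. Also $k\le n-1$, because there must be an antifield.

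Choose a basis of Killing vectors consisting of translations and of rotations about the origin, boosts included. For a set $I$ of $k$ basis vectors, let $\iota_I$ be the product of the corresponding $\iota_K$.

\emph{Case A: all $\iota_IF$ vanish.} Lemma \ref{gamma} gives $F^{(k)}=\gamma_0U$ with $U$ of degree $k-1$. Then $F-s_0U$ has degree at most $k-1$, as required.

\emph{Case B: some $\iota_IF$ is nonzero.} Let $a$ be the largest number of translations in such a set $I$. We will lower $a$ without raising $k$. After finitely many repetitions we reach Case A.

For each $I$ with exactly $a$ translations, put $\alpha_I=\iota_IF$. Under an infinitesimal translation, $\alpha_I$ changes by terms in which one rotation in $I$ is replaced by a translation. These vanish by the choice of $a$. Thus $\alpha_I$ is translation invariant and belongs to $\cF_{n-k}^{j-k}$. It does not contain $\xi$, and $s_0\alpha_I=\pm\iota_Is_0F=0$.

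Every block of $\alpha_I$ is $s_0$ of a translation invariant kernel. In case (i) this is Lemma \ref{vanish}, since $j-k<0$ and $(n-k)-(j-k)\ge4$. In case (ii) it follows from the hypothesis and Lemma \ref{nox}. Lemma \ref{levels} then gives
\be
\alpha_I=s_0\beta_I,\qquad\beta_I\in\cF_{n-k}^{j-k-1}.
\ee
The functional $\beta_I$ has lower order than $F$. It satisfies the hypotheses of the present lemma in case (i), because $s_0\beta_I$ does not contain $\xi$ and $(n-k)-(j-k-1)\ge4$. By induction we may assume that $\beta_I$ does not contain $\xi$. The part of $s_0\beta_I=\alpha_I$ that is linear in $\xi$ then gives $\gamma_0\beta_I=0$.

Every term of $\beta_I$ contains an antifield. On the terms with $\nu$ antifields $\Phi^*$, define the density
\be
b_I(x)=\frac1\nu\sum_{\Phi^*}\Phi^*(x)\frac{\delta\beta_I}{\delta\Phi^*(x)} .
\ee
Then $\int b_I=\beta_I$. Since $\gamma_0$ does not involve antifields, $\gamma_0b_I(x)=0$ at each point.

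Associate $\Theta=\xi^\mu(x)$ with each basis translation and $\Theta=\p_{[\mu}\xi_{\nu]}(x)$ with each basis rotation. Normalize these to equal one on the corresponding Killing vector, and let $\Theta^I$ be their product over $I$. Set
\be
U=\sum_I\pm\int d^{26}x\;\Theta^I(x)\,b_I(x).
\ee
This is admissible, since we have only added massless legs and shifted one momentum. Also $\gamma_0U=0$, so $s_0U=\delta U$ has degree $k$ in $\xi$.

A translation gives zero when substituted in $\p_{[\mu}\xi_{\nu]}$. Hence $\iota_IU=0$ if $I$ has more than $a$ translations. If $I$ has exactly $a$, the translations use up all the undifferentiated factors of $\xi$, and $\iota_IU=\pm\beta_I$. We choose the signs so that $\iota_Is_0U=\alpha_I$. Then $\iota_I(F-s_0U)=0$ for every $I$ with at least $a$ translations. This completes Case B.
\end{proof}

If $F$ is Lorentz invariant, we may average $U$ over $O(26)$. The average is admissible and, being entire, is invariant under the complex Lorentz group. So $U$ may be taken Lorentz invariant too.

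\section{Step 5: The Covariant Action}

\subsection{Existence}

Let $n\ge3$, and suppose that $W_2,\dots,W_{n-1}$ do not contain $\xi$. This is true for $n=3$. Since $(\cD,\cD)=0$, the master equation is
\be\label{master}
(\cD,W)+\tfrac12(W,W)=0 .
\ee
Its part of order $n$ reads
\be\label{ordern}
s_0W_n=-(\cD_3,W_{n-1})-\frac12\sum_{m=3}^{n-1}(W_m,W_{n+2-m}).
\ee

The sum does not contain $\xi$. The first term is at most linear in $\xi$. Indeed, the only term of $\cD_3$ that is quadratic in $\xi$ is $\xi^*_\mu\xi^\nu\p_\nu\xi^\mu$, and its bracket with $W_{n-1}$ must remove one $\xi$. Applying $\iota_K$ to \eqref{ordern} gives
\be
\iota_Ks_0W_n=\pm(P_K,W_{n-1})=0 ,
\ee
by Poincar\'e invariance.

Thus Lemma \ref{remove} applies to $F=W_n$. For $n\ge4$ we are in case (i). For $n=3$ we are in case (ii), because $\iota_KW_3=\iota_KS_3-P_K=s_0Y_K$ by Lemma \ref{cubic}. We obtain a Lorentz invariant $U$ such that $W_n-s_0U$ does not contain $\xi$.

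Put $U_n=\pm U$, with the sign chosen so that $(U_n,S_2)=-s_0U$. The transformation $e^{\ad U_n}$ leaves the orders below $n$ unchanged and replaces $W_n$ by $W_n-s_0U$. It preserves the master equation, admissibility, Poincar\'e invariance and $\Omega$. The induction therefore continues. Each order is affected by only finitely many steps.

In the limit, $W$ does not contain $\xi$. We can now apply $\iota_v$ to \eqref{master} for an arbitrary vector field $v$. Since $\iota_vW=0$, the result is
\be
(P_v,W)=0 .
\ee
This proves part (a).

\subsection{Tensor Form}

Expand the kernels of $W$ in Taylor series. The transformation generated by $P_v$ adds exactly one derivative to each term, and it does not change the list of non-metric variables. So the part of $W$ with $d$ derivatives and a given list of non-metric variables is invariant by itself.

A functional derivative of this part is a covariant local expression. It is a polynomial in the non-metric variables, their derivatives and the derivatives of $h$. Its coefficients are formal series in the undifferentiated $h$. We now use the usual argument with normal coordinates \cite{ABP}.

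Covariance under linear coordinate changes determines the expression at a point from its value when $h=0$ at that point. Covariance under the higher order coordinate changes allows us to pass to Riemann normal coordinates. There, the derivatives of all the variables are polynomials in the Riemann tensor, the non-metric variables and their covariant derivatives. The expression is thus an $O(25,1)$ covariant polynomial in these tensors, with $d$ derivatives in all.

By Weyl's theorem on invariants it is a finite sum of contractions with $\eta$. On restoring $h$, these become contractions with $g$, and the density weight supplies a power of $\sqrt{-g}$. This proves part (b).

These expressions make sense for any Lorentzian metric on any 26-dimensional manifold. So do the identities $(S,(S,\Phi))=0$ that express gauge invariance. For fixed $d$ and fixed external variables, such an identity is a series over the intermediate level, in a finite dimensional space of tensor polynomials. The series converges by \eqref{adm} and Cauchy's estimates. Its sum vanishes to all orders in $h$, and is therefore the zero polynomial. Hence, order by order in derivatives, the equations are gauge invariant on every background.

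\subsection{Uniqueness}

Let $S=\cD+W$ and $\tilde S=\cD+\tilde W$ be two actions as in part (c). By the Baker--Campbell--Hausdorff formula, $\tilde S=e^{\ad U}S$, where $U=\sum_{n\ge3}U_n$ is admissible and Lorentz invariant.

For Lorentz invariant $V\in\cF_n^{-2}$, the transformation $e^{\ad(S,V)}$ leaves $S$ unchanged. Composing with it changes $U_n$ by $s_0V$ and does not affect the lower orders.

Suppose that $U'=U_3+\dots+U_{n-1}$ does not contain $\xi$. Then $\pm s_0U_n$ is the part of order $n$ of
\be
\tilde S-e^{\ad U'}S .
\ee
This expression is at most linear in $\xi$, for the same reason as in \eqref{ordern}. Applying $\iota_K$ to it gives $P_K-e^{\ad U'}P_K$, which vanishes by Poincar\'e invariance. Lemma \ref{remove}(i), with $j=-1$, therefore lets us remove $\xi$ from $U_n$.

By induction we can choose $U$ without any $\xi$. Applying $\iota_v$ to $\tilde S=e^{\ad U}S$ now gives $P_v=e^{\ad U}P_v$, and hence $(U,P_v)=0$. This proves part (c) and completes the proof of the theorem.

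\section{Examples}

\subsection{Level $(0,\bar0)$: The Tachyon}

We carry out the first step explicitly in one block. Take a symmetric cubic vertex, and consider the term in the BRST variation of the tachyon $T$ that is proportional to $\xi_\mu(q)T(p)$. Define
\[
\Delta(p)=p^2-\frac4{\alpha'},\qquad r=2p+q,\qquad u=\Delta(p)+\Delta(p+q)+q^2=2\Delta(p)+q\cdot r+q^2 .
\]
The three conformal weights give a factor $e^{-au}$, where $a$ is fixed by the mapping radius. The single $\p X$ gives a factor linear in the momenta. The coefficient of $T(p)$ is therefore
\be\label{tach}
i\,e^{-au}\,(p+\beta q)\cdot\xi ,
\ee
where $\beta$ depends on the local coordinates. The normalization follows from Lemma \ref{cubic} at $q=0$, $\Delta(p)=0$. For a scalar field the coefficient would be just $ip\cdot\xi$.

Introduce the entire function $E(u)=(e^{-au}-1)/u$, and set
\be
M=\tfrac14\big(2\beta e^{-au}-uE\big)h^\mu{}_\mu+\tfrac14E\,\big(r^\mu r^\nu h_{\mu\nu}+2q^\mu r^\nu h_{\mu\nu}-q\cdot r\;h^\mu{}_\mu\big).
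\ee
Using $\gamma_0h_{\mu\nu}=i(q_\mu\xi_\nu+q_\nu\xi_\mu)$, we find
\[
\gamma_0M=i\big(\beta e^{-au}-\tfrac12uE\big)\,q\cdot\xi+\tfrac i2E\,(q\cdot r+q^2)\,r\cdot\xi .
\]
Since $r-q=2p$ and $1+uE=e^{-au}$, this gives the exact identity
\be
i\,e^{-au}(p+\beta q)\cdot\xi=ip\cdot\xi+iE(u)\,(r\cdot\xi)\,\Delta(p)+\gamma_0M .
\ee

The first term is the Lie derivative. The second is proportional to the free equation of motion. Its coefficient $E(u)\,r\cdot\xi$ is antisymmetric under the exchange $p\leftrightarrow-p-q$ of the two tachyon legs. It is therefore a trivial gauge transformation, and is removed by a generator of the form $\xi T^*T^*$. The third term is removed by the redefinition $T\to T-MT$.

These are the two kinds of terms that occur in Cases B and A of Lemma \ref{remove}. Both generators are entire, although each involves a division by $u$.

\subsection{Level $(2,\bar2)$: Spin 4}

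This level contains the mixed symmetry tensor $S_{\mu\nu\rho\sigma}$ studied in \cite{S2}. Here it is the coefficient of $c\bar c\,\p X^\mu\p X^\nu\bar\p X^\rho\bar\p X^\sigma$.

\begin{enumerate}
\item {\bf Coordinate transformations.} The tensor $S_{\mu\nu\rho\sigma}$, the auxiliary and Stueckelberg fields and the gauge parameters of this level all transform by their Lie derivatives. There are no inhomogeneous terms, and no trace conditions are imposed.

\item {\bf Curved space equations.} Consider the terms of $W$ that are bilinear in the variables of this level and contain no other non-metric variable. In flat space they reduce to the free action and the free gauge transformations, which have at most two derivatives. By part (b), the terms with at most one derivative are obtained exactly by the substitution $\eta\to g$, $\p\to\nabla$. The two-derivative terms differ from this substitution only by curvature couplings. Every term with more derivatives contains the curvature.

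\item {\bf Curvature couplings.} Gauge invariance and covariance alone do not fix these couplings, since one can always add curvature terms built from gauge invariant combinations of the fields. In our construction they are inherited from the string vertices. By part (c), the full covariant action does not depend on the choices made in the proof, up to covariant field redefinitions.
\end{enumerate}

\section{Conclusions}

We have shown that classical closed bosonic string field theory in 26 dimensions is equivalent to a generally covariant theory of a metric and an infinite tower of tensor fields. The covariant theory has a gauge invariant action, its tree amplitudes are those of the string, and it is unique up to covariant field redefinitions. Its equations contain no reference metric. Around flat space they are exact in $\alpha'$ at each order in the fields. On a general background they are defined as expansions in covariant derivatives.

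Apart from the master equation, the symmetries and the bound supplied by the stubs, the proof uses only the free BRST cohomology and the cubic vertex with a Killing vector on one leg.

Several questions remain open.

\begin{itemize}
\item
We have no bound on the growth of the new vertices at large momenta, and no statement about convergence of the series in the fields. An extension to string loops would need control of the first of these.

\item
The two-form and massive gauge transformations are covariant, but we have not brought them to a normal form. It would be interesting to know whether they can be made Abelian, as they are for the massive modes in the loop variable approach, and whether the equations of \cite{S2,S3} are related to ours by a field redefinition.

\item
The essential use of world sheet parity was in \eqref{noeven}. Without it, a quartic term in which the massless antifield of ghost number $-3$ multiplies $\mathrm{tr}\,(\p_{[\mu}\xi_{\nu]})^3$ could survive. Such a term signals a Lorentz Chern--Simons correction to the field strength of the two-form. A version of the theorem for the heterotic string would have to include it in $\cD$.
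\end{itemize}

\end{document}
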